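\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\let\epsilon=\varepsilon
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\title{Optimal Document Exchange with Block Moves in One Round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized one round protocol for document exchange under edit distance with block moves. For strings of length $n$ at distance at most $k$, it sends $O(k\log n)$ bits and runs in $O(n^{1+\epsilon})$ time, for any constant $\epsilon>0$. The communication is optimal up to a constant factor for every $k\le n/\log n$. Mitzenmacher and Morgan reached this communication with $O(k\log n)$ rounds and $O(n^2\log n)$ time, and asked whether one round is enough. The best previous bound for one round and polynomial time was $O(k\log n\log(n/k))$ bits. As a consequence, directories that differ by $d$ edits can be reconciled with one message of $O(d\log n)$ bits. Our main tool is a code that compresses many short records to within a constant factor of their total log loss under a predictor that only the receiver knows.
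\end{abstract}

\section{Introduction}

In document exchange, Alice holds a string $a$, Bob holds a similar string $b$, and Bob must learn $a$. We study the version in which the strings have length at most $n$ and differ by at most $k$ operations, each either a character edit or a move of a substring of any length. Moves arise whenever a file is reorganized. They also capture \emph{directory reconciliation}, introduced by Mitzenmacher and Morgan \cite{MM}, in which the parties synchronize sets of files whose names may have changed.

This problem requires $\Omega(k\log n)$ bits for $k\le n/\log n$. A hash of $a$ of that length is enough if Bob can afford to search through $n^{O(k)}$ candidates. Efficient protocols have had to give up either bits or rounds. The sketch of Irmak, Mihaylov and Suel \cite{IMS} is one message of $O(k\log n\log(n/k))$ bits. The main theorem of \cite{MM} achieves $O(k\log n)$ bits, but takes $O(k\log n)$ rounds and $O(n^2\log n)$ time. That paper ends by asking for the same communication in one round.

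We answer this question in Section~\ref{sec:main}, with a single message of $O(k\log n)$ bits and running time $O(n^{1+\epsilon})$. The failure probability is $1/\poly(n)$, except in the range $(\log n)^{1-\epsilon}<k<(\log n)^{1+\epsilon}$, where we prove only the weaker bound $2^{-(\log n)^{1-\epsilon}}$. The protocol also solves directory reconciliation, and it attains the optimal sketch size in the block edit model of Cheng, Jin, Li and Wu \cite{CJLWblock}.

As in \cite{IMS}, Bob learns $a$ from coarse scales to fine ones, and at each scale he is missing $O(k)$ parts of it. Let $Q=k\log n$. We make two savings. First, we show that Bob needs to compare a missing part against only $\poly(Q)$ candidates, so hashes of $O(\log Q)$ bits suffice. This is done in Section~\ref{sec:blocks}. Second, we descend through $\Theta(\log Q)$ scales for the price of one. A descent of that depth creates $kQ^{\Theta(1)}$ unknown hashes, but if Bob reads them in order he can predict them with a total log loss of $O(k\log Q)$ bits. Alice does not know where his predictions will fail. Random delays spread the failures evenly over time, so she does not need to know. There are then $O(\log n/\log Q)$ stages of $O(k\log Q)$ bits each.

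\subsection{Related Work}

Orlitsky \cite{Orl} gave optimal one round protocols that take exponential time. For edit distance \emph{without} moves, Belazzougui and Zhang \cite{BZ} achieved $O(k(\log^2k+\log n))$ bits efficiently. Haeupler \cite{Hae} then achieved the optimal $O(k\log(n/k))$, and Cheng and Li \cite{CL} reduced the error probability. Deterministic protocols with $O(k\log^2(n/k))$ bits appear in \cite{CJLW,Hae}. These works rely on order preserving alignments, which one block move can destroy. Recent papers \cite{NRBW,XC} sharpen the leading constants of sketches and codes for a fixed number of local edits.

With moves, Jowhari \cite{Jow} obtained $O(k\log^2n\log^*n)$ bits from the embedding of Cormode and Muthukrishnan \cite{CM}. Cheng, Jin, Li and Wu \cite{CJLWblock} gave a deterministic protocol with $O(k\log n\log^2\frac{n}{k\log n})$ bits. They also built error correcting codes with redundancy $O(k\log n\log\log\log n)$, but a code may choose its codewords, so this does not give a sketch for arbitrary $a$. To our knowledge, no efficient one round protocol with $O(k\log n)$ bits was known for general $k$.

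We borrow several ideas. Our parsing is restricted recompression \cite{Jez,BGP,KRRW}, with an added rule for cutting long runs. Short hashes, and exhaustive search within random buckets, were used for document exchange in \cite{Hae}. Coding with information known only to the receiver is studied in \cite{AM,CL}. Random delays come from packet scheduling \cite{LMR}, staggered blocks appear in universal polar codes \cite{HU}, and passes of geometrically decreasing size are used in sparse recovery \cite{GLPS}. The nearly additive count of disjoint subwords in Section~\ref{sec:dict} is in the style of counting quasimorphisms \cite{EF}.

\section{Preliminaries}

The strings $a$ and $b$ are binary and have length at most $n$. Their \emph{edit distance with block moves}, $\Delta(a,b)$, is the least number of character insertions, deletions, substitutions and substring moves that turn one into the other. Both parties know $n$ and an integer $k\ge\max(1,\Delta(a,b))$.

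A \emph{directory} is a set of binary documents of total length at most $n$. Two directories differ by at most $d$ edits if, after empty documents are added as needed, their documents can be matched one to one with distances summing to at most $d$.

We use the model of \cite{MM}: randomness is public, time is measured on a word RAM with $\Theta(\log n)$ bit words, and one round means one message from Alice. Fix $\epsilon\in(0,1/2]$ and an integer $c\ge1$. Constant factors may depend on $\epsilon$ and $c$, and we assume that $n$ is large in terms of them. In running times, $\poly(\cdot)$ has absolute constant degree.

\subsection{Document Exchange Protocols}

We compare against the following two results. Our proofs use neither.

\begin{theorem}[\cite{IMS}]\label{thm:ims}
If $\Delta(a,b)\le k$, one message of $O(k\log n\log(n/k))$ bits lets Bob recover $a$ in $O(n\log(n/k))$ time, with failure probability $1/\poly(n)$.
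\end{theorem}

This protocol halves the block length $O(\log(n/k))$ times. After each halving, an error correcting code delivers the $O(k)$ hashes that Bob cannot compute himself. Each hash has $\Theta(\log n)$ bits, because Bob tests it against every position of $b$.

\begin{theorem}[\cite{MM}]\label{thm:mm}
If $\Delta(a,b)\le k$, then $O(k\log n)$ rounds carrying $O(k\log n)$ bits in total let Bob recover $a$ in $O(n^2\log n)$ time, with failure probability $2^{-\Theta(k\sqrt{\log n})}+1/\poly(n)$.
\end{theorem}

\subsection{Hashing and Erasures}

A \emph{$w$-bit hash} is a uniformly random linear map into $\mathbb F_2^w$, applied to the input followed by a 1 and padded with zeros. Two distinct inputs collide with probability $2^{-w}$. The two lemmas below are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:erasure}
Suppose Alice has $N$ bits, and Bob knows $N$ and all the bits outside a set of at most $E$ positions that is known only to him. For any integer $\gamma\ge1$, a message of $O(E+\gamma)$ bits lets him recover the rest with failure probability at most $2\lceil E/\gamma\rceil2^{-\gamma}$. Both parties take $(N+E)\poly(\gamma)$ time.
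\end{lemma}

In a \emph{lookup}, Bob has a list of distinct candidates and the hash of a target. The \emph{correct} answer is the candidate equal to the target, or ``none'' if there is no such candidate. The \emph{default} answer is the first candidate with the given hash, or ``none''. These agree unless a candidate other than the target has the same hash as the target. We call that event an \emph{accident}. Our hashes are too short to rule out accidents, but there will be few enough of them for Bob to guess the corrections.

\begin{lemma}\label{lem:lookup}
Let $0<\eta<1$, let $C=2+\lceil(c+1)/\eta\rceil$, and let $\omega\ge1$ be an integer. Fix at most $2^\omega$ lookups, each with fewer than $2^\omega$ candidates, and give them independent $C\omega$-bit hashes. With probability at least $1-n^{-c-1}$, at most $(\eta\log n)/\omega$ of them have accidents. Moreover, there are at most $n^{3\eta}$ lists of at most that many \emph{overrides}, where an override specifies the index of a lookup and the index of its answer.
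\end{lemma}

We also use the bounded differences inequality \cite{McD}. If $Z$ is a function of at most $m$ independent variables, and changing any one of them changes $Z$ by at most $D$, then for $u>0$,
\begin{equation}\label{eq:mcd}
\Pr[Z\ge\E Z+u]\le\exp\left(-\frac{2u^2}{mD^2}\right).
\end{equation}

\subsection{Notation}\label{sec:notation}

Logarithms are base 2, and $t=\lceil\log n\rceil$. An \emph{alignment} of strings $x$ and $y$, over any alphabet, pairs some disjoint intervals of $x$ one to one with disjoint intervals of $y$, so that paired intervals have equal contents. It need not preserve order. We call $x$ and $y$ \emph{$p$-close} if some alignment has at most $p$ pairs and leaves at most $pt$ positions of each string uncovered.

If $\Delta(a,b)\le k$, then $a$ and $b$ are $4k$-close. To see this, align $a$ with itself by one pair and apply the operations in turn. Each makes at most three new cuts and adds at most one uncovered position to each string.

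\section{One-Round Document Exchange Protocol}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a one round protocol for document exchange under edit distance with block moves that sends $O(k\log n)$ bits, runs in $O(n^{1+\epsilon})$ time, and fails with probability at most
\[
\delta(n,k)=\begin{cases}
2^{-(\log n)^{1-\epsilon}}&\text{if }(\log n)^{1-\epsilon}<k<(\log n)^{1+\epsilon},\\
n^{-c}&\text{otherwise.}
\end{cases}
\]
The same bounds hold whenever $a$ and $b$ are $4k$-close. For every $k$, the probability that Bob outputs a wrong string, as opposed to reporting failure, is at most $n^{-c}$.
\end{theorem}

Since failures are detected, parties who can interact may fall back on Theorem~\ref{thm:mm} when one occurs. This gives failure probability $1/\poly(n)$ for all $k$, still with $O(k\log n)$ bits in the worst case. Appendix~\ref{app:reduction} contains the matching lower bound and the proofs of the following consequences.

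\begin{corollary}\label{cor:dir}
Directories that differ by at most $d\ge1$ edits can be reconciled with one message of $O(d\log n)$ bits, in $O(n^{1+\epsilon})$ time, with failure probability at most $\delta(n,d)$.
\end{corollary}

\begin{corollary}\label{cor:block}
Suppose the $k$ operations may also insert or delete whole substrings, of total length at most a known bound $\tau$. Then one message of $O(k\log n+\tau)$ bits and $O(n^{1+\epsilon})$ time suffice, with failure probability at most $\delta(n,k+\lceil\tau/t\rceil)$.
\end{corollary}

The size in Corollary~\ref{cor:block} is the information theoretic optimum identified in \cite{CJLWblock}.

The theorem rests on three lemmas. The first is the code at the center of the protocol. We call a distribution on $\{0,1\}^W$ a \emph{predictor} if Bob can compute the probability of any prefix exactly in $\poly(W)$ time.

\begin{lemma}\label{lem:code}
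Let $W\ge4$, $w\ge\log W$, $\Lambda$ and $\gamma$ be public integers with $1\le\gamma\le\Lambda/W^6$. Alice has records $X_1,\dots,X_N\in\{0,1\}^W$. Bob has $N$, a set $H$ of at most $\Lambda$ indices, the records $X_j$ for $j\notin H$, and predictors $P_j$ for $j\in H$ such that
\[
\sum_{j\in H}\log\frac1{P_j(X_j)}\le\Lambda .
\]
There is a message of $O(\Lambda w/\log W)$ bits, and a decoder that makes $O(\Lambda)$ lookups, each with at most $W^2$ candidates and its own $w$-bit hash. When all lookups are answered correctly, their lists and targets do not depend on these hashes, and Bob recovers every record with failure probability $O(\Lambda2^{-\gamma})$. Both parties take $(N+\Lambda)\poly(Ww\gamma)$ time.
\end{lemma}

The second lemma gives coarser versions of the two strings that remain close.

\begin{lemma}\label{lem:parse}
There is a randomized rule that, in $n\,\poly(\log n)$ time, partitions any string $x$ of length at most $n$ into \emph{level $i$ blocks} for each $0\le i\le2\log n$. Write $x^{(i)}$ for the sequence of these blocks, each regarded as one symbol. Then $x^{(0)}=x$, and there is an integer $p=\Theta(k)$ with $p\ge k$ for which the following holds. If $a$ and $b$ are $4k$-close, then with probability at least $1-n^{-c-1}$, for all $i$ and both $x\in\{a,b\}$:
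\begin{enumerate}
\item Every block of $x^{(i)}$ has length at most $2^i$. Among any three consecutive blocks, one is longer than $2^{i-1}$.
\item For $j\le i$, replacing each block $v$ of $x^{(i)}$ by $v^{(j)}$ gives $x^{(j)}$.
\item $a^{(i)}$ and $b^{(i)}$ are $p$-close.
\end{enumerate}
\end{lemma}

The third lemma gives Bob a short list of words that covers most of what he is missing.

\begin{lemma}\label{lem:dict}
Let $x$ and $y$ be $p$-close strings of length at most $n$, with symbols of $O(\log n)$ bits, and let $L\ge t$. Suppose that $x$ has at most $6p$ disjoint nonempty intervals marked as \emph{holes}, each of length at most $L$. From $y$ and the ordered list of the stretches of $x$ before, between and after the holes, Bob can compute in $n\,\poly(L)$ time a set $\D$ of $O(pL^3)$ substrings of $y$ with the following property. Any family of disjoint intervals that lie within holes, have length at least $t$, and have contents outside $\D$ has at most $6p$ members.
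\end{lemma}

We derive the theorem first. Lemma~\ref{lem:code} is proved after it, and the other two lemmas in Section~\ref{sec:blocks}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=k\log n$. If $Q>n$ or $a$ is empty, Alice sends $a$. Otherwise let $\eta$ be a sufficiently small absolute constant multiple of $\epsilon$, with $\eta\le\epsilon/144$. Take $C$ from Lemma~\ref{lem:lookup} and $p$ from Lemma~\ref{lem:parse}, and set
\begin{gather*}
\beta=\lceil\eta\log Q\rceil,\qquad S=\lceil(1+\log n)/\beta\rceil,\qquad B=2^{\beta+4},\qquad L=Bt,\qquad K=6p,\\
\omega=\lceil4\log Q\rceil,\qquad w=C\omega,\qquad W=B(w+1),\qquad\Lambda=5K(w+2).
\end{gather*}
Since $\log n\le Q\le n$ and $n$ is large, we have
\begin{equation}\label{eq:params}
S\beta\le2\log n,\qquad Q^\eta\le W\le Q^{2\eta},\qquad\Lambda=O(k\log Q),\qquad S\Lambda=O(k\log n).
\end{equation}

Both parties parse their strings by Lemma~\ref{lem:parse}, and identify each block by a $(c+4)t$-bit hash, its \emph{fingerprint}. Alice reports failure if her string violates property 1. We condition on the conclusions of that lemma, and on distinct blocks of $a$ and $b$ having distinct fingerprints. There are $O(n\log n)$ blocks, so this excludes probability $O(n^{-c-1})$.

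\paragraph{Groups.}
For $s=S,\dots,0$, Alice partitions $a^{(s\beta)}$ into the \emph{groups of tier $s$}. No block is longer than $n\le2^{S\beta-1}$, so $a^{(S\beta)}$ has at most two symbols. It forms the only group of tier $S$. For $s\ge1$, the \emph{expansion} of a tier $s$ group is the corresponding interval of $a^{((s-1)\beta)}$. The \emph{children} of the group are obtained by cutting its expansion from the left into pieces of $t$ symbols and joining any remainder to the last piece. An expansion with fewer than $t$ symbols is a single child. These children are the groups of tier $s-1$.

Every group has fewer than $2t$ symbols. By induction from the top, a group with fewer than $t$ symbols is alone in its tier. By property 1, a block contains at most $3\cdot2^{\beta+1}+2\le2^{\beta+3}$ blocks from $\beta$ levels below. Hence an expansion has at most $L$ symbols, and a group has at most $B$ children.

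\paragraph{Alice's message.}
For $s\ge1$, the $j$th group of tier $s$ has a \emph{record} $X_j\in\{0,1\}^W$, made of $B$ slots of $w+1$ bits. If the group has an $r$th child, slot $r$ holds a 1 followed by the \emph{name} of that child, which is a $w$-bit hash of its sequence of fingerprints. The other slots hold zeros. If $k\le\sqrt n$, each triple $(s,j,r)$ has an independent name function. If $k>\sqrt n$, one name function is used throughout.

Call $k$ \emph{small} if $k\le(\log n)^{1-\epsilon/2}$, and \emph{large} otherwise. For each tier $s\ge1$, Alice sends the following.
\begin{itemize}
\item For small $k$, a fresh $C(\Lambda+1)$-bit hash of the concatenated records.
\item For large $k$, the message of Lemma~\ref{lem:code} for these records, with fresh randomness and
\[
\gamma=\lfloor\min(k^{1-\epsilon/4},\log^2n)\rfloor .
\]
This value is allowed. We have $Q\le k^3$, so $W^6\le k^{36\eta}\le k^{\epsilon/4}$, while $\Lambda\ge k$.
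\end{itemize}
She then encodes each tier 0 group in exactly $2t$ bits, and sends the message of Lemma~\ref{lem:erasure} for these bits, with $E=2tK$ and with $(c+2)t$ as its parameter $\gamma$. Finally she sends an independent $(c+2)t$-bit hash of $a$. By \eqref{eq:params}, $w/\log W=O(1)$. So each tier costs $O(\Lambda)$ bits, and the whole message has $O(k\log n)$ bits.

\paragraph{The ideal run.}
We first describe Bob's decoder with every lookup answered correctly, and call this the \emph{ideal run}. It has stages $s=S,\dots,1$. At the start of stage $s$, Bob knows how many groups tier $s$ has, and he knows all of them except those indexed by a set $H_s$ with $|H_s|\le K$. Initially $H_S=\{1\}$.

By property 2, Bob can expand the groups he knows. He therefore knows $x=a^{((s-1)\beta)}$ outside at most $K$ holes of length at most $L$. He computes $\D$ by Lemma~\ref{lem:dict}, with $y=b^{((s-1)\beta)}$. He also computes the records $X_j$ for $j\notin H_s$, and recovers the other records as explained below. The records tell him how many children each group has. For every child of a group in $H_s$, he makes a \emph{name lookup} with candidate list $\D$. The children that are not in $\D$ form $H_{s-1}$. Either tier $s-1$ has only one group, or all its groups have at least $t$ symbols and Lemma~\ref{lem:dict} applies. In both cases $|H_{s-1}|\le K$.

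After stage 1, Bob recovers the missing groups of tier 0 by Lemma~\ref{lem:erasure}, which gives him $a$. This step fails with probability $O(n^{-c-1})$.

\paragraph{Predicting the records.}
For $j\in H_s$, let $P_j$ be the output distribution of the following process. Starting from slot 1, repeatedly perform an action chosen uniformly from this list, until $B$ slots are full. Any excess output is dropped.
\begin{enumerate}
\item[(i)] For each $(w+1)$-bit value, one action writes that value in the next slot.
\item[(ii)] For each word of $\D$ whose length is a positive multiple of $t$, one action cuts the word into pieces of $t$ symbols. It fills the following slots as if these pieces were the next children of group $j$.
\item[(iii)] One action fills all remaining slots with zeros.
\end{enumerate}
We have $|\D|=O(kL^3)=O(Q^{3+3\eta})$, so $|\D|<2^\omega$. The number $M$ of actions is therefore at most $2^{w+2}$.

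Consider all children of group $j$ except the last. Going from left to right, repeatedly split off a shortest nonempty sequence of them whose concatenation is not in $\D$, for as long as this is possible. Say this yields $z_j$ sequences. Lemma~\ref{lem:dict} gives $\sum_jz_j\le K$. Each sequence can be written by at most one action of type (ii) followed by one of type (i). The leftover children, the last child and the empty slots need at most three more actions. Thus $P_j(X_j)\ge M^{-(2z_j+3)}$, and
\begin{equation}\label{eq:loss}
\sum_{j\in H_s}\log\frac1{P_j(X_j)}\le(2K+3K)(w+2)=\Lambda .
\end{equation}

To make $P_j$ a predictor, Bob builds, for each starting slot, a trie with counts of the outputs of the type (ii) actions. In $\poly(W)$ time he can then count the actions at a given slot whose output equals, or begins with, a given string. Types (i) and (iii) are counted directly. Given a nonempty prefix $v$, and $r$ with $r(w+1)<|v|$, let $\pi_r$ be the probability that an action starts at slot $r+1$ and all earlier output agrees with $v$. Then $\pi_0=1$, and
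\[
\pi_r=\frac1M\sum_{r'<r}\pi_{r'}\cdot\#\{\text{actions at slot }r'+1\text{ that write exactly slots }r'+1,\dots,r\text{ of }v\}.
\]
The probability of $v$ is the sum over $r$ of $\pi_r/M$ times the number of actions at slot $r+1$ whose output begins with the rest of $v$. All these numbers are rationals of $O(W)$ bits.

The tries for one $j$ take $k\,\poly(W\log n)$ time to build. If $k\le\sqrt n$, Bob builds them for $O(k)$ indices. If $k>\sqrt n$, all the $P_j$ are equal and he builds them once. Either way this takes $n\,\poly(W\log n)$ time.

\paragraph{Recovering the records.}
For large $k$, Bob applies Lemma~\ref{lem:code}, whose hypothesis is \eqref{eq:loss}. For small $k$, he lists all values of the tuple $(X_j)_{j\in H_s}$ that have probability at least $2^{-\Lambda}$ under the product of the $P_j$. He does this by extending prefixes one bit at a time and discarding those of smaller probability, so he keeps at most $2^\Lambda$ prefixes of each length. Here $\Lambda=O(k\log\log n)=o(\log n)$. By \eqref{eq:loss} the true tuple is on the list, and one lookup with Alice's hash finds it. In either case we call the lookups in this step \emph{code lookups}.

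A correct answer to a lookup does not depend on its hash. So the sets $H_s$, the dictionaries, and the lists and targets of the name lookups are all determined by the parsing. A run that fails merely stops partway through this sequence. Fixing the name functions as well fixes the records and the predictors, independently of the randomness in Lemma~\ref{lem:code}. Hence the ideal run fails to recover the records of some tier with probability $O(S\Lambda2^{-\gamma})=O(Q2^{-\gamma})$ for large $k$, and with probability zero for small $k$.

\paragraph{The actual decoder.}
The ideal run makes at most $SKB=O(Q^{1+\eta})$ name lookups, which is less than $2^\omega$, and each has fewer than $2^\omega$ candidates. If $k\le\sqrt n$, Lemma~\ref{lem:lookup} applies to them. If $k>\sqrt n$, then $\omega\ge\log n$, and by a union bound the probability that any of them has an accident is at most $2^{2\omega-C\omega}\le n^{-c-1}$.

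Once all randomness other than the hashes of the code lookups is fixed, the code lookups of the ideal run are fixed too. For large $k$ there are $O(Q)$ of them, each with at most $W^2$ candidates, so Lemma~\ref{lem:lookup} applies with parameter $\omega$. For small $k$ there are $S$ of them, each with at most $2^\Lambda$ candidates, so it applies with parameter $\Lambda+1$.

Bob tries every pair of override lists allowed by Lemma~\ref{lem:lookup}, one for the name lookups and one for the code lookups. There are at most $n^{6\eta}$ pairs. For each pair he runs the decoder, using the default answer wherever there is no override. He abandons a run if it meets malformed data or exceeds the time bound of the ideal run. He outputs the first result that matches Alice's hash of $a$, and reports failure if there is none.

Except with probability $2n^{-c-1}$, one of these pairs overrides exactly the accidents of the ideal run, with the correct answers. By induction on the lookups, that run is the ideal run. The hash of $a$ is independent of all the runs, so on any inputs a wrong result passes it with probability at most $n^{6\eta}n^{-c-2}\le n^{-c-1}$.

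\paragraph{Error and time.}
The total failure probability is $O(n^{-c-1})$, plus $O(Q2^{-\gamma})$ if $k$ is large. If $k\ge(\log n)^{1+\epsilon}$, then $\gamma\ge(\log n)^{1+\epsilon/2}-1$, and the second term is $o(n^{-c})$. For the remaining large $k$, we have $Q\le\log^3n$ and $\gamma\ge(\log n)^{1-3\epsilon/4}-1$, so it is $o(2^{-(\log n)^{1-\epsilon}})$. In every case the total is at most $\delta(n,k)$.

Alice's work, and each of Bob's runs, take $n^{1+o(1)}\poly(W)$ time. Since $W\le n^{2\eta}$, the total is $n^{1+O(\eta)}$, with an absolute constant in the exponent. This is $O(n^{1+\epsilon})$ by the choice of $\eta$.
\end{proof}

We turn to Lemma~\ref{lem:code}. Bob can predict a bit only after he has learned the earlier bits of its record, so he decodes all records in parallel from left to right. If the records started together, most of the loss could fall on a few positions that Alice cannot identify. Algorithm~\ref{alg:code} starts each record after a random delay, so that every step carries only its share of the loss.

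Suppose $j\in H$, and $P_j$ gives conditional probability $q$ to some value of a bit of $X_j$, given the true earlier bits. The \emph{cost} of that value is $\log(1/\tilde q)$, where
\[
\tilde q=(1-2/W)q+1/W .
\]
The two values of $\tilde q$ for a bit sum to 1, and every cost lies in $[1/W,\log W]$. The cost of a bit means the cost of its true value, which does not depend on the randomness of the algorithm. Since $1-2/W\ge2^{-4/W}$ for $W\ge4$, the bits of the records in $H$ have total cost at most $\Lambda+4|H|\le5\Lambda$. Put
\[
\lambda_\rho=\frac{6\Lambda}{2^\rho W},\qquad m_\rho=\left\lceil\frac{4\lambda_\rho}{\log W}\right\rceil .
\]

\begin{algorithm}[ht]
\caption{The staggered code. Alice's parts do not depend on Bob and form one message.}\label{alg:code}
\begin{itemize}
\item Public: draw independent uniform delays $\sigma_j\in\{0,\dots,W-1\}$. Bit $i$ of $X_j$ is \emph{due} at step $i+\sigma_j$.
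\item For each step $\theta=1,\dots,2W$:
\begin{itemize}
\item For each pass $\rho=0,\dots,\lceil\log W\rceil-1$:
\begin{itemize}
\item Public: place the bits due at $\theta$ independently and uniformly into $m_\rho$ buckets.
\item Alice: send an independent $w$-bit hash of the contents of each bucket.
\item Bob: for each bucket, list all ways to fill in its unknown bits at total cost at most $2\log W$. Look up Alice's hash in this list. If the answer is a candidate, adopt it, so that these bits become known.
\end{itemize}
\item Alice: send the message of Lemma~\ref{lem:erasure} for the bits due at $\theta$, with parameters $E=\lceil6\Lambda/W\rceil$ and $\gamma$.
\item Bob: use it to recover the bits due at $\theta$ that are still unknown.
\end{itemize}
\end{itemize}
\end{algorithm}

The next two lemmas assume that all lookups are answered correctly.

\begin{lemma}\label{lem:load}
For each step, the bits of the records in $H$ that are due at that step have total cost at most $\lambda_0$, except with probability $e^{-\gamma}$.
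\end{lemma}

\begin{proof}
Each bit is due at this step with probability at most $1/W$, so the expected total is at most $5\Lambda/W$. The total depends on at most $\Lambda$ delays, and each changes it by at most $\log W$. By \eqref{eq:mcd}, it exceeds $6\Lambda/W$ with probability at most $\exp(-2\Lambda/(W^2\log^2W))\le e^{-\gamma}$.
\end{proof}

\begin{lemma}\label{lem:halve}
Condition on any history in which the unknown bits due at the current step have total cost at most $\lambda_\rho$ before pass $\rho$. Those still unknown after the pass have total cost at most $\lambda_{\rho+1}$, except with probability $e^{-\gamma}$.
\end{lemma}

\begin{proof}
Call the total cost of the unknown bits in a bucket its \emph{load}. Bob learns these bits exactly when the load is at most $2\log W$. So a bit stays unknown only if the other unknown bits in its bucket cost more than $\log W$. By Markov's inequality, this has probability at most $\lambda_\rho/(m_\rho\log W)\le1/4$. The remaining cost $Z$ therefore has $\E Z\le\lambda_\rho/4$.

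Now $Z$ is the sum of those loads that exceed $2\log W$. Adding one bit to a bucket raises this sum by an amount in $[0,3\log W]$, so moving one bit changes $Z$ by at most $3\log W$. There are at most $\Lambda$ unknown bits, and $\lambda_\rho\ge6\Lambda/W^2$. By \eqref{eq:mcd},
\[
\Pr[Z>\lambda_\rho/2]\le\exp\left(-\frac{\lambda_\rho^2}{72\Lambda\log^2W}\right)\le\exp\left(-\frac{\Lambda}{2W^4\log^2W}\right)\le e^{-\Lambda/W^6}\le e^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Suppose that Bob has recovered all bits due before step $\theta$. He can then compute the costs of both values of each unknown bit due at $\theta$, and so he can form his lists. Unless an exceptional event of Lemma~\ref{lem:load} or \ref{lem:halve} occurs, the cost remaining after the last pass is at most $6\Lambda/W^2$. Every bit costs at least $1/W$, so at most $E$ bits remain, and Lemma~\ref{lem:erasure} applies. Since $\Lambda\ge W^6$, a union bound over the steps gives failure probability at most
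\[
2W\left(1+\lceil\log W\rceil+2\lceil E/\gamma\rceil\right)2^{-\gamma}=O(\Lambda2^{-\gamma}).
\]
Which buckets are learned depends only on their loads. Hence the lists and targets do not depend on the bucket hashes.

The number of lookups is $2W\sum_\rho m_\rho=O(\Lambda/\log W+W\log W)=O(\Lambda/\log W)$, and each uses $w$ bits of the message. The erasure messages add $O(\Lambda)$ bits.

A filling of cost at most $2\log W$ has probability at least $W^{-2}$ under the product of the distributions $\tilde q$. So there are at most $W^2$ such fillings of a bucket, and the same holds for any initial segment of its unknown bits. Bob builds each list by extending partial fillings one bit at a time. A partial filling that he keeps has at most $2W\log W$ bits, so its probability can be computed exactly in $\poly(W)$ time. Building and hashing the lists takes $\poly(Ww)$ time for each bit and each bucket. Together with Lemma~\ref{lem:erasure}, this gives the stated time.
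\end{proof}

\section{Blocks and Dictionaries}\label{sec:blocks}

It remains to prove the two lemmas that keep Bob's candidate lists short. Parsing spares him from trying every shift of a long substring. The dictionary then restricts his attention to the material of $b$ that the known part of $a$ has not used up.

\subsection{Parsing into Blocks}

The \emph{cut points} of a string $x$ are the positions $0,\dots,|x|$ between and around its characters. We delete interior cut points in a sequence of \emph{sweeps}. The substrings between consecutive surviving cut points are \emph{phrases}, and we compare phrases as strings.

Level $i\ge1$ consists of $R=\Theta(\log n)$ sweeps. During level $i$, a phrase is \emph{short} if its length is at most $2^{i-1}$. A public fair coin decides the type of each sweep.
\begin{itemize}
\item A \emph{run sweep} deletes every cut point between two equal short phrases. Each new phrase has the form $U^m$ with $m\ge2$, where $U$ was a phrase. We call it a \emph{run} with \emph{root} $U$.
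\item A \emph{pair sweep} colors each phrase by a fresh 1-bit hash. It deletes every cut point that has a short phrase of color 0 on its left and a short phrase of color 1 on its right. Distinct strings are encoded as distinct nonzero vectors, so they get pairwise independent uniform colors.
\end{itemize}
All strings use the same random choices. At the end of level $i$, a phrase that is not a run has length at most $2^i$, and every root has length at most $2^{i-1}$.

The level 0 blocks are the characters. For $i\ge1$, take the phrases at the end of level $i$. A phrase that is not a run is one block. A run with root $U$ is cut from its left end into blocks of length $u_i(U)$, of which the last may be shorter. Here $u_i(U)$ is the unique number in $(2^{i-1},2^i]$ that is $|U|$ times a power of two.

\begin{proof}[Proof of Lemma~\ref{lem:parse}]
There are $O(\log^2n)$ sweeps, and each takes $O(n)$ time.

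\emph{Property 1.} This is trivial for $i=0$, and the upper bound holds by construction. A sweep deletes a cut point between two short phrases with probability $1/2$ if they are equal, and $1/8$ otherwise. A cut point that lies between two short phrases at the end of a level did so throughout that level, which has probability at most $(7/8)^R$. Choose $R$ so that, with probability at least $1-n^{-c-1}$, no level ends with two adjacent short phrases in $a$ or $b$. We assume this from now on.

A block of length at most $2^{i-1}$ is the last block of its phrase. If three consecutive blocks were this short, the second and third would be adjacent short phrases, which we have excluded.

\emph{Property 2.} The fate of a cut point in a sweep depends only on the two adjacent phrases. So, as long as both endpoints of a substring $v$ survive, the process inside it is the same as the process on the string $v$ alone. This settles the case in which a level $i$ block $v$ is a whole phrase.

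Otherwise $v=U^e$ is part of a run with root $U$ that was created during some level $i_0\le i$. The endpoints of $v$ survive until the sweep that creates the run, which settles the case $j<i_0$. For $i_0\le j\le i$, the length $u_j(U)$ divides $u_i(U)$. Thus, inside $x$, the substring $v$ is cut from its own left end into level $j$ blocks of length $u_j(U)$. If $e\ge2$, then $v$ alone also becomes a run with root $U$, and is cut in the same way. If $e=1$, then $|v|\le2^{j-1}$, and $v$ is a single level $j$ block in both settings.

\emph{Property 3.} For $i=0$ this is the hypothesis, so let $i\ge1$. Consider one pair of equal intervals in the given alignment of $a$ and $b$. In a sweep of level $j$, the fate of a cut point is determined by the characters and surviving cut points within distance $2^{j-1}$. These distances sum to less than $R2^i$ over all sweeps through level $i$. Trim $R2^i$ characters from both ends of both intervals, and discard the pair if nothing remains. By induction on the sweeps, corresponding cut points of the trimmed intervals, including their endpoints, have the same history through level $i$.

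Split the trimmed intervals at their first and last surviving cut points, if there are any. The part between these cut points consists of whole phrases. It has the same blocks in both strings, and we pair these two sequences of blocks. At most two other parts remain, and neither has a surviving cut point in its interior. Let $Z$ be one of them. If $|Z|\le2^{i+1}$, we discard it.

Otherwise $Z$ lies within a run in both strings. In each string, the sweep that created this run is the last one to delete an interior cut point of $Z$. It deleted at least two of them, and the root is the substring between two consecutive ones. Since the histories agree, both runs have the same root $U$. Let $u=u_i(U)$. In each string, $Z$ contains $\lfloor|Z|/u\rfloor-1$ consecutive blocks equal to $U^{u/|U|}$. We pair these two sequences, which leaves fewer than $2u\le2^{i+1}$ characters of $Z$ uncovered.

Doing this for all of the at most $4k$ original pairs gives an alignment of $a^{(i)}$ and $b^{(i)}$ with at most $12k$ pairs. In each string, the uncovered blocks form at most $12k+1$ intervals, and contain at most $4kt+4k(2R+4)2^i$ characters. By property 1, an interval of $m$ blocks contains at least $(m-2)2^i/6$ characters. So there are $O(k(t+R))=O(kt)$ uncovered blocks, as required.
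\end{proof}

\subsection{Building the Dictionary}\label{sec:dict}

Bob does not know the alignment, and repeated substrings may hide which parts of $y$ belong in the holes. We avoid identifying those parts by comparing substring counts.

\begin{proof}[Proof of Lemma~\ref{lem:dict}]
Pad $x$ and $y$ on both sides with $2L$ copies of a new symbol $\$$. A \emph{window} is an interval of length $2L$ in a padded string. A window of $x$ is \emph{clean} if it meets no hole. Call a word of length $2L$ \emph{spare} if it is the content of more windows of $y$ than clean windows of $x$. Bob can find the spare words by sorting. Let $\D$ be the set of their nonempty substrings that have length at most $L$ and do not contain $\$$.

To bound $|\D|$, take an alignment witnessing $p$-closeness and add two pairs for the padding. Call a window of $y$ \emph{ordinary} if it lies within a paired interval and the corresponding window of $x$ is clean. Ordinary windows map injectively to clean windows with the same content, so every spare word is the content of a window that is not ordinary. Such a window starts at an uncovered position, or runs past the end of the paired interval in which it starts, or corresponds to a window that meets a hole. The number of these is at most
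\[
pt+2L(p+2)+3L\cdot6p=O(pL).
\]
Each spare word has $O(L^2)$ substrings, so $|\D|=O(pL^3)$.

Call a word \emph{bad} if it does not contain $\$$, its length is between $t$ and $L$, and it is not in $\D$. Let $f(v)$ be the largest number of disjoint occurrences of bad words in $v$. Then $f$ is zero on spare words. At most one member of a disjoint family can cross a given cut, so
\[
f(u)+f(v)\le f(uv)\le f(u)+f(v)+1,\qquad f(v)\le|v|/t .
\]
Place a word $v$ on consecutive integers, and let $G(v)$ be the sum of $f(v\cap V)$ over all integer intervals $V$ of length $2L$. Here $v\cap V$ is the part of $v$ lying in $V$. Each position lies in $2L$ such intervals, and fewer than $2L$ of them cross a given cut. Therefore
\begin{equation}\label{eq:G}
G(u)+G(v)\le G(uv)\le G(u)+G(v)+2L,\qquad0\le G(v)\le2L|v|/t .
\end{equation}
Split the unpadded strings into their paired intervals and the gaps between them. Each string has at most $2p+1$ parts, and its gaps have total length at most $pt$. The paired intervals contribute equally to the two strings, so \eqref{eq:G} gives
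\begin{equation}\label{eq:diff}
G(x)-G(y)\le2p\cdot2L+2L\cdot pt/t=6pL .
\end{equation}

Bad words do not contain $\$$, so $G(x)$ and $G(y)$ are the sums of $f$ over the windows of the padded strings. A window content with $f>0$ is not spare, so it occurs among the clean windows of $x$ at least as often as among the windows of $y$. The clean windows therefore contribute at least $G(y)$ to $G(x)$.

Now suppose that the holes contain $z$ disjoint occurrences of bad words. Each lies within at least $L$ windows, none of which is clean. The windows that are not clean thus contribute at least $zL$, and $G(x)\ge G(y)+zL$. By \eqref{eq:diff}, $z\le6p$.
\end{proof}

\section{Conclusion}

Interaction is not needed to exchange documents efficiently with optimal communication under block moves. Several questions remain. When $k$ is close to $\log n$, a stage has too many unknown bits for exhaustive search and too few records for our concentration bounds to give error $1/\poly(n)$. We do not know how to reach that error in this range with one message of optimal size and polynomial time. We also do not know whether the time can be reduced to $n\,\poly(\log n)$, or whether an efficient deterministic protocol can send $O(k\log n)$ bits. Finally, Lemma~\ref{lem:dict} uses the fact that moves neither duplicate nor discard long substrings, so block copies would require a further idea.

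\begin{thebibliography}{99}
\bibitem{AM} M. Adler and B. Maggs. Protocols for asymmetric communication channels. \emph{J. Comput. Syst. Sci.}, 2001.
\bibitem{BZ} D. Belazzougui and Q. Zhang. Edit distance: sketching, streaming and document exchange. \emph{FOCS}, 2016. arXiv:1607.04200.
\bibitem{BGP} O. Birenzwige, S. Golan and E. Porat. Locally consistent parsing for text indexing in small space. \emph{SODA}, 2020.
\bibitem{CJLW} K. Cheng, Z. Jin, X. Li and K. Wu. Deterministic document exchange protocols, and almost optimal binary codes for edit errors. \emph{FOCS}, 2018. arXiv:1804.05776.
\bibitem{CJLWblock} K. Cheng, Z. Jin, X. Li and K. Wu. Block edit errors with transpositions: deterministic document exchange protocols and almost optimal binary codes. \emph{ICALP}, 2019. arXiv:1809.00725.
\bibitem{CL} K. Cheng and X. Li. Efficient document exchange and error correcting codes with asymmetric information. \emph{SODA}, 2021. arXiv:2007.00870.
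\bibitem{CM} G. Cormode and S. Muthukrishnan. The string edit distance matching problem with moves. \emph{ACM Trans. Algorithms}, 2007.
\bibitem{EF} D. Epstein and K. Fujiwara. The second bounded cohomology of word-hyperbolic groups. \emph{Topology}, 1997.
\bibitem{GLPS} A. Gilbert, Y. Li, E. Porat and M. Strauss. Approximate sparse recovery: optimizing time and measurements. \emph{STOC}, 2010.
\bibitem{Hae} B. Haeupler. Optimal document exchange and new codes for insertions and deletions. \emph{FOCS}, 2019. arXiv:1804.03604.
\bibitem{HU} S. H. Hassani and R. Urbanke. Universal polar codes. \emph{ISIT}, 2014.
\bibitem{IMS} U. Irmak, S. Mihaylov and T. Suel. Improved single-round protocols for remote file synchronization. \emph{INFOCOM}, 2005.
\bibitem{Jez} A. Je\.z. Recompression: a simple and powerful technique for word equations. \emph{J. ACM}, 2016.
\bibitem{Jow} H. Jowhari. Efficient communication protocols for deciding edit distance. \emph{ESA}, 2012.
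\bibitem{KRRW} T. Kociumaka, J. Radoszewski, W. Rytter and T. Wale\'n. Internal pattern matching queries in a text and applications. \emph{SIAM J. Comput.}, 2024.
\bibitem{LMR} F. T. Leighton, B. Maggs and S. Rao. Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps. \emph{Combinatorica}, 1994.
\bibitem{McD} C. McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.
\bibitem{MM} M. Mitzenmacher and T. Morgan. Directory reconciliation. arXiv:1807.09686, 2018.
\bibitem{NRBW} H. Narayanan, V. Ramkumar, R. Bitar and A. Wachter-Zeh. Coding schemes for document exchange under multiple substring edits. arXiv:2601.18441, 2026.
\bibitem{Orl} A. Orlitsky. Interactive communication of balanced distributions and of correlated files. \emph{SIAM J. Discrete Math.}, 1993.
\bibitem{XC} H. Xie and Z. Chen. Explicit edit codes via multicoloring. arXiv:2611.16835, 2026.
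\end{thebibliography}

\appendix

\section{Reductions and the Lower Bound}\label{app:reduction}

\begin{proof}[Proof of Corollary~\ref{cor:dir}]
We use the concatenation reduction of \cite{MM}, with a deterministic encoding. Each party sorts its documents lexicographically, writes every bit twice, ends each document with $01$, and concatenates the results. This string has length at most $4n+2$ and determines the directory.

An edit to a document becomes at most two operations on the string. Each of the at most $d$ changed documents needs at most two more operations to create or remove its terminator, and one block move to reach its sorted position. The presence or absence of the empty document accounts for $O(1)$ further operations. The two strings are thus at distance $O(d)$. Apply Theorem~\ref{thm:main} with $\epsilon/2$ in place of $\epsilon$, which absorbs the constant factor changes in the arguments of $\delta$.
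\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:block}]
Follow an alignment through the operations, as in Section~\ref{sec:notation}. Inserting or deleting a substring of length $m$ adds at most one pair and at most $m$ uncovered positions. The final alignment has at most $3k+1$ pairs and leaves at most $k+\tau$ positions of each string uncovered. So the strings are $4k'$-close for $k'=k+\lceil\tau/t\rceil$, and Theorem~\ref{thm:main} applies with $k'$.
\end{proof}

For completeness we recall the counting argument for the lower bound; see also \cite{CJLWblock}. Fix $b$, and suppose that $A$ strings are within distance $k$ of it. If a protocol succeeds with probability at least $1/2$, then some setting of its randomness recovers at least $A/2$ of these strings. They must have distinct transcripts, so the protocol uses $\log A-O(1)$ bits, however many rounds it has.

For $k\le\sqrt n$, substitutions alone give $A\ge\binom nk\ge n^{k/2}$. For $\sqrt n<k\le n/\log n$, let $b$ consist of $m=\min(k,\lfloor n/t\rfloor)=\Omega(k)$ distinct words of $t$ bits. Every ordering of these words is within $m$ block moves of $b$, so $A\ge m!$. In both cases $\log A=\Omega(k\log n)$.

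\section{Missing Proofs for Hashing and Erasures}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:erasure}]
Place the positions independently and uniformly into $\lceil E/\gamma\rceil$ buckets. Alice sends $7\gamma$ random parities of each bucket. The expected number of unknown bits in a bucket is at most $\gamma$, so by a Chernoff bound this number exceeds $6\gamma$ with probability at most $2^{-6\gamma}$. A uniformly random binary matrix with $7\gamma$ rows and at most $6\gamma$ columns has a nonzero kernel with probability at most $2^{6\gamma}2^{-7\gamma}=2^{-\gamma}$. If neither event occurs in any bucket, Bob subtracts the known bits and solves for the others by Gaussian elimination in each bucket. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lookup}]
The accidents are independent, and each has probability at most $2^{\omega}2^{-C\omega}$. Let $z=\lfloor(\eta\log n)/\omega\rfloor+1$. By a union bound over sets of $z$ lookups, the probability of $z$ or more accidents is at most
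\[
2^{\omega z}\,2^{-(C-1)\omega z}=2^{-(C-2)\omega z}\le n^{-(C-2)\eta}\le n^{-c-1}.
\]
An override has at most $2^\omega$ choices of lookup, and at most $2^\omega$ choices of answer including ``none''. The number of lists of at most $z-1$ overrides is therefore at most $(2^{2\omega}+1)^{z-1}\le2^{3\omega(z-1)}\le n^{3\eta}$.
\end{proof}

\end{document}
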